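\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\epsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\JK}{{\rm JK}}
\DeclareMathOperator*{\Res}{Res}

\title{Surface defects on E-string to all orders\\ and affine $E_8$ Weyl symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study surface defects of the 6d E-string theory on $\mathbb{R}^4\times T^2$ for an arbitrary number of strings. First, we show that every residue of the defect partition function in the defect modulus is proportional to the same partition function at a shifted modulus. This gives a closed formula for the $k$-string elliptic genus as a finite sum of theta quotients. We then show that $E_8$, which the defect appears to break to SO(16), still acts on the partition function. The missing Weyl reflection is an explicit elliptic hypergeometric transformation in the modulus, and together with the SO(16) Weyl group it generates the affine Weyl group of $E_8$. Both results hold for one defect on the general $\Omega$-background and for any number of defects on the self-dual one. As consequences, we obtain a non-stationary difference equation for the defect, and a proof that the O$(k)$ gauge theory elliptic genus of E-strings is $E_8$ Weyl invariant for every $k$.
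\end{abstract}

\section{Introduction}\label{sec:intro}

Surface defects \cite{Gukov} probe a supersymmetric theory more finely than its partition function does, since they carry a modulus of their own. A large class of them is obtained by Higgsing a bigger theory with a position dependent vacuum expectation value \cite{GRR,GK}. On the partition function, this defect Higgsing is a specialization of the masses, shifted by multiples of the $\Omega$-deformation parameters $\e_1,\e_2$.

Kim, Sugimoto and Yagi \cite{KSY} applied it to the 6d Sp(1) gauge theory with 10 flavors, and obtained the E-string theory with $M$ defects at $\e_1+\e_2=0$. They computed the partition function from 5-brane webs and from the elliptic genera of one and two strings, and found agreement to second order. They observed that the result is invariant only under the Weyl group of ${\rm SO}(16)\subset E_8$, and asked whether a transformation involving the defect modulus could restore $E_8$.

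Much of the later work concerns the Nekrasov--Shatashvili limit $\e_2\to0$. There the defect partition function is an eigenfunction of the van Diejen operator, with an eigenvalue that is organized in affine $E_8$ characters \cite{CHKSW} (see also \cite{NR}). For general $\e_1,\e_2$, it is computed order by order in the string number, from Jeffrey--Kirwan (JK) residues \cite{CHKSW} or from blowup equations \cite{KKKLW}. Even without defects, $E_8$ is not manifest in the O$(k)$ gauge theory on $k$ E-strings. It was tested for $k\le4$ in \cite{KKLPV} and is an input in bootstrap approaches \cite{GHKK,KW}, but we know of no derivation from the gauge theory for general $k$.

In this paper, we treat all string numbers at once. Instead of listing the JK poles, we determine the poles of the final answer in the defect modulus $x$. This leads to the following results.
\begin{itemize}
\item A recursion \eqref{rec} determines the elliptic genus for all $k$, $M$, $\e_1$ and $\e_2$. When $M=1$, or when $\e_1+\e_2=0$, it is solved by the closed formula \eqref{closed}.
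\item In the same two cases, the $E_8$ reflection missing from SO(16) acts on the partition function by the explicit transformation \eqref{main}. This answers the question of \cite{KSY}. The resulting group is the affine Weyl group of $E_8$, and its translations give a non-stationary difference equation \eqref{nonstat} at finite $\e_2$.
\item Without defects, the elliptic genus of $k$ E-strings is $E_8$ Weyl invariant for all $k$, $\e_1$ and $\e_2$.
\end{itemize}
Our only physical input is the localization formula for the elliptic genus, which we take as its definition.

Several of the ideas have earlier sources. Reconstructing a function from residues proportional to itself goes back to Zamolodchikov \cite{Zam}. Conditions relating a wave function at reflected points are used for Lam\'e and van Diejen operators with integer couplings in \cite{CEO,Chalykh}. The $E_8$ symmetry of the van Diejen spectrum is due to Ruijsenaars \cite{Ruij}. The kernel of our transformation is, up to conjugation, an elliptic Bailey kernel \cite{Spir}. Rains \cite{Rains} used the corresponding formal Fourier transform to extend a Weyl group of type $D$ to one of type $E$ acting on elliptic difference operators; see \cite{MY} for $q$-difference quantum curves. What is new here is that the E-string partition function obeys such conditions, and transforms under such an operator, exactly and away from the limit $\e_2\to0$.

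Section \ref{sec:setup} recalls the elliptic genus with defects. Section \ref{sec:exact} states its pole structure and derives the closed formula, and section \ref{sec:sym} treats the global symmetry. We conclude in section \ref{sec:concl}. Appendix \ref{app:conv} collects theta function identities, and appendix \ref{app:poles} contains the derivation of the pole structure.

\section{E-strings with defects from O$(k)$ gauge theory}\label{sec:setup}

In this section, we write the elliptic genus of \cite{KKLPV,KKL}, with the defect factor of \cite{KSY,CHKSW}, in a form which is uniform in $k$.

Let $\Lambda=\mathbb{Z}+\tau\mathbb{Z}$, and let $\theta(u)$ be the odd Jacobi theta function normalized by $\theta'(0)=1$. We label the four Jacobi theta functions $\theta_\omega$ by the half period $\omega\in\frac12\Lambda/\Lambda$ at which they vanish, so that $\theta_0=\theta$. For $\omega\in\frac12\Lambda$ we put $b_\omega=2\,{\rm Im}\,\omega/{\rm Im}\,\tau\in\mathbb{Z}$. A sign $\pm$ in an argument denotes the product over both signs. We define
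\begin{align}
(u)_n=\prod_{i=0}^{n-1}\theta(u+i\e_1),\qquad [n]!=(\e_1)_n,\qquad
g_\omega(u)=\frac{\theta_\omega(u+\e_2)}{\theta_\omega(u)},\qquad g=g_0,
\end{align}
and the elliptic function
\begin{align}
S(u)=\frac{\theta(u)\,\theta(u+\e_1+\e_2)}{\theta(u+\e_1)\,\theta(u+\e_2)},\qquad
S(u+\omega)=\frac{g_\omega(u+\e_1)}{g_\omega(u)}.
\label{S}
\end{align}

A flat O$(k)$ connection on $T^2$ has $N$ pairs of eigenvalues $\pm\phi_i$ and a set $D$ of distinct half periods, with $k=2N+|D|$. A defect with modulus $x$ contributes a factor $g(u+x)$ for each eigenvalue $u$. We take $M$ defects with moduli $x=x_1,x_2,\dots,x_M$, and combine all but the first with the eight flavors,
\begin{align}
P_\omega(u)=\prod_{l=1}^8\theta_\omega(u+m_l)\prod_{j=2}^M g_\omega(u+x_j),\qquad P=P_0,\qquad
w_\omega=\frac{P_\omega(0)}{2\,\theta(\e_1)\theta(\e_2)}.
\end{align}
The defect partition function is the formal power series
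\begin{align}
\Psi=\sum_{k\ge0}Q^k\Psi_k
=\sum_{N\ge0}\sum_{D}\frac{Q^{2N+|D|}}{2^N N!}\,
\JK\Big[I_{N,D}\prod_{i=1}^N g(x\pm\phi_i)\prod_{\omega\in D}g_\omega(x)\Big],
\label{def}
\end{align}
where
\begin{align}
I_{N,D}=&\prod_{i=1}^N\frac{\theta(\e_1+\e_2)\,P(\pm\phi_i)\,d\phi_i}{\theta(\e_1)\theta(\e_2)\,\theta(\e_1\pm2\phi_i)\,\theta(\e_2\pm2\phi_i)}\,
\prod_{i<j}S(\pm\phi_i\pm\phi_j)\nonumber\\
&\times\prod_{\omega\in D}\Big(w_\omega\prod_{i=1}^N S(\omega\pm\phi_i)\Big)\prod_{\{\omega,\omega'\}\subset D}S(\omega+\omega').
\end{align}
The last product is over pairs of distinct elements. A sign and a power of the Dedekind function are absorbed in the string fugacity $Q$.

The integrand is elliptic in each $\phi_i$, and $\JK$ is the sum of its JK residues on $(\mathbb{C}/\Lambda)^N$ \cite{BEHT}. Each $\phi$-dependent denominator has the form $\theta({\bf q}\cdot\phi+z)$, where $z$ is $\e_1$, $\e_2$ or some $x_j$, up to a half period, and ${\bf q}$ is its charge. We choose the JK vector $\eta$ with $\eta_1\gg\eta_2\gg\cdots\gg\eta_N>0$. For $M=0$ the defect factors are absent, and we write $Z=\sum_kQ^kZ_k$.

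The defect Higgsing of the Sp(1) theory leaves the factor $\theta(u+x+M\e_2)/\theta(u+x)$. The defects of \cite{KSY} are therefore the special case
\begin{align}
x_j=x+(j-1)\e_2,\qquad \e_1+\e_2=0,
\label{KSYcase}
\end{align}
and the defect of \cite{CHKSW} is the case $M=1$. The function $\Psi$ is symmetric in the $x_j$. It is also invariant under the SO(16) Weyl group $W(D_8)$, which permutes the $m_l$ and flips an even number of their signs.

Unless stated otherwise, the parameters are generic, meaning that $1,\tau,\e_1,\e_2,x_2,\dots,x_M$ are linearly independent over $\mathbb{Q}$. At each order in $Q$, our results then extend as identities of meromorphic functions.

\section{Defect partition function to all orders}\label{sec:exact}

In this section, we regard $\Psi$ as a function of $x=x_1$ and reconstruct it from its poles.

\subsection{Poles in the defect modulus}\label{sec:poles}

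The integrand of \eqref{def} shows that
\begin{align}
\Psi_k(x+1)=\Psi_k(x),\qquad \Psi_k(x+\tau)=e^{-2\pi\ii k\e_2}\,\Psi_k(x).
\label{mult}
\end{align}
For $k\ge1$ we have $k\e_2\notin\Lambda$, and a Fourier expansion shows that an entire function obeying \eqref{mult} vanishes. Hence $\Psi_k$ is determined by its principal parts.

Individual JK residues have many poles in $x$, most of which cancel in the sum. We prove in appendix \ref{app:poles} that all poles of $\Psi$ are simple and belong to the following two families.

\paragraph{Poles near the half periods.}
For $n\ge1$ and $\omega\in\frac12\Lambda$, let $x_{n,\omega}=\omega-\frac{n-1}{2}\e_1$. Then
\begin{align}
\Res_{x=x_{n,\omega}}\Psi(x)=Q^n\,e^{-\pi\ii n b_\omega\e_2}\,\rho_n^\omega\,\Psi(x_{n,\omega}+n\e_1),
\label{res1}
\end{align}
where
\begin{align}
\rho_n^\omega=\frac{(-1)^{n-1}}{2\,[n]!\,[n-1]!}\prod_{i=0}^{n-1}P_\omega\Big(\big(i-\tfrac{n-1}{2}\big)\e_1\Big).
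\label{rho}
\end{align}

\paragraph{Poles between two defects.}
For $n\ge1$ and $j\ge2$ there is a pole at $x_*=-x_j-(n-1)\e_1$ and at its translates by $\Lambda$, with
\begin{align}
\Res_{x=x_*}\Psi=Q^{2n}\beta_{n,j}\,\Psi\big|_{(x,\,x_j)\to(\e_1-x_j,\;x_j+n\e_1)},\qquad
\beta_{n,j}=\Res_{x=x_*}V_n .
\label{res2}
\end{align}
Here $V_n=v_0v_1\cdots v_{n-1}$, and with $y_r=x+r\e_1$,
\begin{align}
v_r=\frac{g\big((r+1)\e_1\big)\,g(\e_1-x-y_r)\,P(\pm y_r)}
{\theta(2y_r)\,\theta(2y_r+\e_1)\,\theta(\e_2-2y_r)\,\theta(\e_1+\e_2-2y_r)}.
\label{v}
\end{align}

\subsection{Closed formula}\label{sec:closed}

We introduce
\begin{align}
\sigma_k^\omega(u)=\frac{\theta_\omega(u+k\e_2)}{\theta(k\e_2)\,\theta_\omega(u)} .
\end{align}
This function obeys \eqref{mult}. Its only pole modulo $\Lambda$ is at $u=\omega$, with residue $e^{-\pi\ii kb_\omega\e_2}$. Matching the residues \eqref{res1} and \eqref{res2}, we find for $k\ge1$
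\begin{align}
\Psi_k(x)=&\sum_{n=1}^k\sum_{\omega}\rho_n^\omega\,\sigma_k^\omega\big(x+\tfrac{n-1}{2}\e_1\big)\,
e^{\pi\ii(k-n)b_\omega\e_2}\,\Psi_{k-n}\big(\omega+\tfrac{n+1}{2}\e_1\big)\nonumber\\
&+\sum_{j=2}^M\sum_{n=1}^{\lfloor k/2\rfloor}\beta_{n,j}\,\sigma_k^0\big(x+x_j+(n-1)\e_1\big)\,
\Psi_{k-2n}\big|_{(x,\,x_j)\to(\e_1-x_j,\;x_j+n\e_1)},
\label{rec}
\end{align}
where $\omega$ runs over the four half periods. Together with $\Psi_0=1$, this determines $\Psi$.

The second line of \eqref{rec} is absent for $M=1$. We now show that it also drops out at $\e_1+\e_2=0$. The polar divisors of $\Psi_k$ which involve a modulus are those of section \ref{sec:poles}, up to permutations of the $x_j$. All other polar divisors have the form $r\e_1\in\Lambda$ or $r\e_2\in\Lambda$ with a positive integer $r$. This follows by induction from \eqref{rec}. Indeed, the explicit coefficients have no other denominators independent of the moduli. The substitutions turn a divisor that involves a modulus either into another such divisor, or into $(n+n')\e_1\in\Lambda$ with $n'\ge1$. Thus $\Psi_k$ is regular at $\e_1+\e_2=0$. On the other hand $\beta_{n,j}$ vanishes there, because $v_0$ contains $g(\e_1)\propto\theta(\e_1+\e_2)$.

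In both cases we can iterate the first line of \eqref{rec}, using $e^{\pi\ii kb_\omega\e_2}\sigma_k^{\omega'}(u+\omega)=\sigma_k^{\omega+\omega'}(u)$. We conclude that, \emph{for $M=1$ and any $\e_1,\e_2$, and for $\e_1+\e_2=0$ and any $M\ge1$,}
\begin{align}
\Psi_k=\sum_{s=1}^k\ \sum_{\substack{n_1+\cdots+n_s=k\\ n_a\ge1}}\ \sum_{\omega_1,\dots,\omega_s}
\rho_{n_1}^{\omega_1}\,\sigma_{k}^{\omega_1}\big(x+\tfrac{n_1-1}{2}\e_1\big)
\prod_{a=2}^s\rho_{n_a}^{\omega_a}\,\sigma_{k_a}^{\omega_{a-1}+\omega_a}\big(\tfrac{n_{a-1}+n_a}{2}\e_1\big),
\label{closed}
\end{align}
where $k_a=n_a+\cdots+n_s$. No residue remains to be evaluated in this formula.

Let us compare with the known cases. For $k=1$ it gives $\Psi_1=\sum_\omega w_\omega g_\omega(x)$, and for $k=2$,
\begin{align}
\Psi_2=\sum_\omega\rho_2^\omega\,\sigma_2^\omega\big(x+\tfrac{\e_1}{2}\big)
+\sum_{\omega,\omega'}\rho_1^\omega\rho_1^{\omega'}\sigma_2^\omega(x)\,\sigma_1^{\omega+\omega'}(\e_1).
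\label{two}
\end{align}
In our normalization, the two-string result of \cite{KSY} at \eqref{KSYcase} reads
\begin{align}
\Psi_2=\sum_\omega\frac{P_\omega(\pm\frac{\e_1}{2})\,g_\omega(x\pm\frac{\e_1}{2})}{2\,\theta(\e_1)^2\,\theta(2\e_1)^2}
+\sum_{\{\omega,\omega'\}}w_\omega w_{\omega'}S(\omega+\omega')\,g_\omega(x)g_{\omega'}(x).
\end{align}
The first sums agree term by term. The terms $\omega=\omega'$ of \eqref{two} vanish at $\e_1+\e_2=0$. The remaining terms agree by the partial fraction expansion $g_\omega g_{\omega'}=\theta(\e_2)\,g_{\omega+\omega'}(0)\,(\sigma_2^\omega+\sigma_2^{\omega'})$ for $\omega\ne\omega'$.

\subsection{Removing the defect}\label{sec:remove}

Take $M=1$. At $x=m_8$ we have $\theta_\omega(u+m_8)\,g_\omega(u+x)=\theta_\omega(u+m_8+\e_2)$, so the defect is absorbed by a flavor,
\begin{align}
\Psi(m_8;m)=Z(m+\e_2\,{\bf e}_8),\qquad {\bf e}_8=(0,\dots,0,1).
\label{absorb}
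\end{align}
Hence \eqref{closed} also gives a closed formula for $Z_k$.

In this formula, the denominator $\theta_{\omega_1}(x+\frac{n_1-1}{2}\e_1)$ cancels against a factor of $\rho_{n_1}^{\omega_1}$. The other denominators depend only on $\e_1$, except for the $\theta(k_a\e_2)$, where $k=k_1>k_2>\cdots$. Since $Z_k$ is symmetric in $\e_1$ and $\e_2$ by its definition, it follows that
\begin{align}
Z_k\,\prod_{r=1}^k\theta(r\e_1)\,\theta(r\e_2)\quad\text{is entire in }\e_1,\e_2\text{ and }m.
\label{entire}
\end{align}
This is the denominator assumed in the modular bootstrap \cite{GHKK}.

\section{Global symmetry}\label{sec:sym}

In this section, we show how $E_8$ acts in the presence of the defects. We assume throughout that $M=1$ or $\e_1+\e_2=0$.

\subsection{The missing reflection}

The Weyl group $W(E_8)$ is generated by $W(D_8)$ and the reflection in the spinor root $\alpha=(\frac12,\dots,\frac12)$, which sends $m_l$ to $m_l-\frac14\sum_{l'}m_{l'}$. With defects, this reflection has to be shifted. We put
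\begin{align}
\delta=M\e_2,\qquad c=\frac14\Big(\sum_{l=1}^8m_l+\delta\Big),\qquad {\sf s}(m)=(m_1-c,\dots,m_8-c),
\end{align}
and define
\begin{align}
C_n(x;m)=\frac{(2c)_n\;p_n(x)}{[n]!\;(2x-2c)_n\;\big(2x+(n-1)\e_1\big)_n},\qquad
p_n(x)=\prod_{l=1}^8(x-m_l)_n .
\label{C}
\end{align}
We write ${\bm x}=(x_1,\dots,x_M)$, ${\bm x}-c=(x_1-c,\dots,x_M-c)$ and $\Delta({\bm x})=\prod_{i<j}\theta(x_i-x_j)$. Our main result is that, \emph{to all orders in $Q$,}
\begin{align}
\Psi\big({\bm x}-c;{\sf s}(m)\big)=\sum_{{\bm n}\in\mathbb{Z}_{\ge0}^M}\ \prod_{i=1}^M Q^{n_i}C_{n_i}(x_i;m)\;
\frac{\Delta({\bm x}+{\bm n}\e_1)}{\Delta({\bm x})}\;\Psi({\bm x}+{\bm n}\e_1;m).
\label{main}
\end{align}
For one defect and any $\e_1,\e_2$, it is the finite identity
\begin{align}
\Psi_k\big(x-c;{\sf s}(m)\big)=\sum_{n=0}^kC_n(x;m)\,\Psi_{k-n}(x+n\e_1;m).
\label{main1}
\end{align}

The relation to the kernels of \cite{Spir,Rains} is seen by writing, with $z=2x-\e_1$,
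\begin{align}
C_n=\frac{\theta(z+2n\e_1)}{\theta(z)}\,\frac{(z)_n\,(2c)_n}{[n]!\,(z+\e_1-2c)_n}\times\frac{p_n(x)}{(2x)_{2n}}.
\end{align}
The first part is a very-well-poised elliptic hypergeometric term. The second can be removed by conjugating with elliptic gamma functions. The derivation below does not use any summation formula for such terms.

\subsection{Transformation of the residues}\label{sec:lemma}

Let $\bar\rho_n^\omega(m)$ be \eqref{rho} with only the eight flavors kept in $P_\omega$. We say that a power series $F(x)$ in $Q$, with meromorphic coefficients, satisfies the condition ${\cal R}(m)$ if it has at most simple poles, all located at the points $x_{n,\omega}$, and
\begin{align}
\Res_{x=x_{n,\omega}}F(x)=\big(Qe^{-\pi\ii b_\omega\delta}\big)^n\,\bar\rho_n^\omega(m)\,F(x_{n,\omega}+n\e_1)
\qquad\big(n\ge1,\ \omega\in\tfrac12\Lambda\big).
\label{R}
\end{align}
We claim that \emph{if $F$ satisfies ${\cal R}(m)$ and}
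\begin{align}
\tilde F(x)=\sum_{n\ge0}Q^nC_n(x;m)\,F(x+n\e_1),
\end{align}
\emph{then $\tilde F(x+c)$ satisfies ${\cal R}({\sf s}(m))$.}

We take the masses generic, so that $2c\notin\Lambda+\mathbb{Z}\e_1$. The possible poles of $\tilde F$ are then simple, and lie at the points $x_{J,\omega}$ and $c+x_{L,\omega}$ with $J,L\ge1$. By \eqref{Cshift}, a shift of $x$ by $\omega$ replaces $Q$ by $Qe^{-\pi\ii b_\omega\delta}$ and $\theta$ by $\theta_\omega$ in $p_n$, exactly as in \eqref{R}. It therefore suffices to treat $\omega=0$. We use
\begin{gather}
(u)_{n+n'}=(u)_n\,(u+n\e_1)_{n'},\qquad \big(-u-(n-1)\e_1\big)_n=(-1)^n(u)_n,\nonumber\\
\bar\rho_n^{\,0}(m)=\frac{(-1)^{n-1}\,p_n(x_{n,0})}{2\,[n]!\,[n-1]!}.
\label{tools}
\end{gather}

\paragraph{The old poles cancel.}
Let $x_*=x_{J,0}$. The factor $F(x+n\e_1)$ can have a pole at $x_*$ only for $n<J/2$, and $C_{n'}$ has one only for $J/2<n'\le J$. We pair these terms by $n'=J-n$ and put $L=n'-n$, so that $x_*+n\e_1=x_{L,0}$. From \eqref{tools},
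\begin{align}
C_n(x_*)=\frac{(2c)_n(2c)_{n'}\,[L]!\;p_n(x_*)}{[n]!\,[n']!\,(2c)_J},\qquad
\Res_{x=x_*}C_{n'}=\frac{(-1)^L\,(2c)_n(2c)_{n'}\;p_{n'}(x_*)}{2\,[n]!\,[n']!\,[L-1]!\,(2c)_J}.
\end{align}
Since $p_{n'}(x_*)=p_n(x_*)\,p_L(x_{L,0})$, the residue of the pair is
\begin{align}
Q^{n'}\Big(C_n(x_*)\,\bar\rho_L^{\,0}(m)+\Res_{x=x_*}C_{n'}\Big)F(x_*+n'\e_1)=0 .
\end{align}

\paragraph{The new poles have the required residues.}
Let $x_*=c+x_{L,0}$. Only the coefficients $C_{L+n}$ with $n\ge0$ are singular there, and \eqref{tools} gives
\begin{align}
\Res_{x=x_*}C_{L+n}&=\frac{(-1)^{L-1}\,(2c)_n\,(2c)_{L+n}\;p_{L+n}(x_*)}{2\,[L-1]!\,[n]!\,[L+n]!\,(2c)_{L+2n}},\nonumber\\
C_n(x_*+L\e_1)&=\frac{[L]!\,(2c)_n\,(2c)_{L+n}\;p_n(x_*+L\e_1)}{[n]!\,[L+n]!\,(2c)_{L+2n}}.
\end{align}
The factor $p_L(x_*)$ equals $p_L(x_{L,0})$ evaluated at the masses ${\sf s}(m)$. The ratio of the two lines is therefore $\bar\rho_L^{\,0}({\sf s}(m))$ for every $n$. Summing over $n$, we obtain
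\begin{align}
\Res_{x=x_*}\tilde F=Q^L\,\bar\rho_L^{\,0}({\sf s}(m))\,\tilde F(x_*+L\e_1),
\end{align}
which proves the claim.

\subsection{Derivation of the reflection formula}

\paragraph{One defect.}
For $M=1$, \eqref{res1} says that $\Psi(x;m)$ satisfies ${\cal R}(m)$. Hence $\tilde\Psi(x+c)-\Psi(x;{\sf s}(m))$ satisfies ${\cal R}({\sf s}(m))$, and it vanishes at order $Q^0$. Suppose that it vanishes below order $Q^k$. By \eqref{R}, its coefficient of $Q^k$ is then entire in $x$. This coefficient obeys \eqref{mult}, because \eqref{Cshift} gives
\begin{align}
C_n(x+1)=C_n(x),\qquad C_n(x+\tau)=e^{-2\pi\ii n\delta}\,C_n(x).
\label{Cmult}
\end{align}
It therefore vanishes, and \eqref{main1} follows by induction.

\paragraph{Several defects.}
Let $\e_2=-\e_1$. By section \ref{sec:closed}, only the poles \eqref{res1} are present. The contribution of the $j$-th defect to $\rho_n^\omega$ telescopes,
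\begin{align}
\prod_{i=0}^{n-1}g_\omega\Big(x_j+\big(i-\tfrac{n-1}{2}\big)\e_1\Big)
=\frac{\theta_\omega(x_j-\frac{n+1}{2}\e_1)}{\theta_\omega(x_j+\frac{n-1}{2}\e_1)}
=e^{-\pi\ii nb_\omega\e_2}\,\frac{\theta(x_{n,\omega}+n\e_1-x_j)}{\theta(x_{n,\omega}-x_j)} .
\end{align}
Thus \eqref{res1} says that $\Phi=\Delta\Psi$ satisfies ${\cal R}(m)$ in $x_1$. By antisymmetry, it does so in every $x_i$.

We apply the transformation of section \ref{sec:lemma} to $\Phi$ in each variable in turn, and call the result $\tilde\Phi$. The step in $x_i$ does not affect the conditions in the other variables, since its coefficients depend on no other modulus. Hence
\begin{align}
\tilde\Phi({\bm x}+c)-\Delta({\bm x})\,\Psi({\bm x};{\sf s}(m))
\end{align}
is antisymmetric, satisfies ${\cal R}({\sf s}(m))$ in $x_1$, and vanishes at order $Q^0$. If it vanishes below order $Q^k$, its coefficient $E$ of $Q^k$ is entire in $x_1$ and vanishes at $x_1=x_j$.

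Consider a term of order $Q^k$ on the right hand side of \eqref{main}, and let $|{\bm n}|=\sum_in_i$. It is invariant under $x_1\to x_1+1$. Under $x_1\to x_1+\tau$, its three factors are multiplied by
\begin{align}
e^{-2\pi\ii Mn_1\e_2},\qquad e^{2\pi\ii(Mn_1-|{\bm n}|)\e_2},\qquad e^{-2\pi\ii(k-|{\bm n}|)\e_2},
\end{align}
whose product is $e^{-2\pi\ii k\e_2}$. So $E/\Delta$ obeys \eqref{mult}. It is regular at $x_1=x_j$, hence at all translates of these points, and is therefore entire. It follows that $E=0$, which completes the derivation of \eqref{main}.

\subsection{$E_8$ invariance without defects}

We set $x=m_8$ in \eqref{main1}. Since $p_n(m_8)=0$ for $n\ge1$, only the term $n=0$ survives on the right hand side. On the left hand side, $x-c$ is the eighth component of ${\sf s}(m)$. We can thus use \eqref{absorb} on both sides. In terms of $\mu=m+\e_2{\bf e}_8$ we have $c=\frac14\sum_l\mu_l$, and we find
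\begin{align}
Z_k\big(\mu-(\alpha\cdot\mu)\,\alpha\big)=Z_k(\mu).
\end{align}
Together with the manifest $W(D_8)$, this proves that \emph{$Z_k$ is $W(E_8)$ invariant for all $k$, $\e_1$ and $\e_2$.}

\subsection{Affine Weyl group and non-stationary equation}

Let $G$ be the group generated by $W(D_8)$ and ${\sf s}$. The map $m\mapsto-m$ belongs to $W(D_8)$, and the value of $c$ for the masses $-{\sf s}(m)$ is $c+\delta/2$. Hence $G$ contains the translation
\begin{align}
m\ \mapsto\ -{\sf s}\big(-{\sf s}(m)\big)=m+\delta\,\alpha .
\label{transl}
\end{align}
In the variable $\mu=m+\delta\,{\bf e}_8$, the map ${\sf s}$ is the reflection in $\alpha\cdot\mu=0$. Together with the subgroup $W(D_7)$ acting on the first seven masses, it generates a copy of $W(E_8)$. Every reflection of $W(D_8)$ is in a hyperplane $\gamma\cdot\mu\in\delta\mathbb{Z}$, where $\gamma$ is a root of $E_8$. It follows that
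\begin{align}
G=W(E_8)\ltimes\delta\,\Gamma_8,
\end{align}
where $\Gamma_8$ is the $E_8$ root lattice. This is the affine Weyl group of $E_8$, with a step proportional to the number of defects. For every $w\in G$, repeated use of \eqref{main} expresses $\Psi(\,\cdot\,;w(m))$ as an explicit difference operator acting on $\Psi(\,\cdot\,;m)$.

For the translation \eqref{transl} two steps are needed. With one defect the result is
\begin{align}
&\Psi\big(x-2c-\tfrac{\e_2}{2};\,m+\e_2\alpha\big)\nonumber\\
&\qquad=\sum_{n,n'\ge0}Q^{n+n'}\,C_{n'}\big(x-c;-{\sf s}(m)\big)\,C_n(x+n'\e_1;m)\,\Psi\big(x+(n+n')\e_1;m\big),
\label{nonstat}
\end{align}
where the parameter $c$ inside $C_{n'}$ takes its value $c+\e_2/2$ for the masses $-{\sf s}(m)$. This is a non-stationary equation, in which the masses play the role of a discrete time with step $\e_2$. For the 5d SU(2) theory with four flavors, an equation of this kind was found by Shakirov \cite{Shak} and identified with a quantized $q$-Painlev\'e VI equation in \cite{AHKOSSY}. Equation \eqref{nonstat} is a counterpart for the E-string, whose time evolution is a translation in the symmetry group of the elliptic Painlev\'e equation.

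\section{Conclusion}\label{sec:concl}

In this paper, we determined the E-string partition function with surface defects for all string numbers, starting from its poles in the defect modulus. At a fixed modulus, its manifest symmetry is the SO(16) Weyl group found in \cite{KSY}. We showed that the remaining reflection is realized once the modulus is allowed to transform, and that the defects enlarge $W(E_8)$ to the affine Weyl group. When the defect is absorbed by a flavor, the transformation reduces to its first term and gives the $E_8$ Weyl invariance of the E-string itself. These are statements about partition functions, and they do not imply that the defect preserves the $E_8$ currents.

Three points remain open. For $M\ge2$ and $\e_1+\e_2\ne0$, the recursion \eqref{rec} holds, but we have not derived the reflection formula. The multivariable transforms of \cite{RainsDAHA} are natural candidates for it. We have also worked only with the elliptic genus, so its agreement with the 5-brane web computation still rests on the second order check of \cite{KSY}. Finally, we have not addressed the convergence of the series in $Q$.

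\appendix

\section{Conventions and Notations}\label{app:conv}

Let $\vartheta_I(u|\tau)$, $I=1,2,3,4$, be the Jacobi theta functions with fugacity $e^{2\pi\ii u}$. For $\omega\equiv0,\frac12,\frac{1+\tau}{2},\frac{\tau}{2}$ modulo $\Lambda$, respectively, we set $\theta_\omega(u)=\vartheta_I(u|\tau)/\vartheta_1'(0|\tau)$. The function $\theta=\theta_0$ is odd and the other three are even. For any $\omega\in\frac12\Lambda$,
\begin{align}
\theta(u+\omega)=\kappa_\omega\,e^{-\pi\ii b_\omega u}\,\theta_\omega(u),\qquad
\theta(u+2\omega)=\varsigma_\omega\,e^{-\pi\ii b_\omega^2\tau-2\pi\ii b_\omega u}\,\theta(u),
\label{shift}
\end{align}
with constants satisfying $\kappa_\omega^4=e^{-\pi\ii b_\omega^2\tau}$ and $\varsigma_\omega^2=1$. We use three consequences. The first is
\begin{align}
\frac{\theta_{\omega'}(u+\omega+v)}{\theta_{\omega'}(u+\omega)}=e^{-\pi\ii b_\omega v}\,\frac{\theta_{\omega+\omega'}(u+v)}{\theta_{\omega+\omega'}(u)} .
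\label{ratio}
\end{align}
The second is
\begin{align}
\frac{P(\pm\phi)}{\theta(\e_1\pm2\phi)\,\theta(\e_2\pm2\phi)}\bigg|_{\phi\to\phi+\omega}
=\frac{P_\omega(\pm\phi)}{\theta(\e_1\pm2\phi)\,\theta(\e_2\pm2\phi)},
\label{Pshift}
\end{align}
since the numerator and the denominator both acquire the factor $e^{-4\pi\ii b_\omega^2\tau-16\pi\ii b_\omega\phi}$.

For the third, we shift $x\to x+\omega$ in \eqref{C}. The numerator and the denominator acquire a common factor $e^{-2\pi\ii nb_\omega^2\tau}$, and in addition the factors
\begin{align}
e^{-\pi\ii nb_\omega\left(8x+4(n-1)\e_1-\sum_lm_l\right)},\qquad e^{-\pi\ii nb_\omega\left(8x+4(n-1)\e_1-4c\right)},
\end{align}
respectively. Since $4c-\sum_lm_l=\delta$,
\begin{align}
C_n(x+\omega;m)=e^{-\pi\ii nb_\omega\delta}\;C_n(x;m)\big|_{\theta\to\theta_\omega\text{ in }p_n}.
\label{Cshift}
\end{align}

\section{Derivation of the pole structure}\label{app:poles}

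In this appendix, we prove the statements of section \ref{sec:poles}. The argument is an algebraic form of the contour pinching used in \cite{GRR}. We rewrite $\Psi$ as a sum of terms in which the JK residues are regular at a given value of $x$, so that any pole sits in an explicit prefactor.

\subsection{Two properties of the JK residue}

A singular point is called projective if the charges of the denominators vanishing there lie in an open half space. At such a point the JK residue is defined, and it is an integral over a compact cycle which avoids the singular hyperplanes \cite{SV}. For a simple fraction $h\,d^N\phi/\prod_{a=1}^N({\bf q}_a\cdot\phi+z_a)$ with independent charges, it equals $h/|\det{\bf q}|$ if $\eta$ lies in the cone of the ${\bf q}_a$, and zero otherwise. A denominator which cancels against the numerator may be ignored. We need two consequences.

\paragraph{(i) Regularity.}
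If all singular points are projective at some value of the parameters, then the JK sum of the $\phi$-dependent part of the integrand is holomorphic near that value. Indeed, a small change of the $z_a$ splits a singular point into several, and the integral over the original cycle is holomorphic in the change. This integral equals the sum of the JK residues at the new points. To see this, take generic $z_a$ and reduce the integrand to simple fractions by a partial fraction expansion. In particular, JK residues may be computed after shifting all the $z_a$ independently.

\paragraph{(ii) Reversing a charge.}
To reverse a denominator is to write $\theta({\bf q}\cdot\phi+z)=-\theta(-{\bf q}\cdot\phi-z)$ and assign to it the data $(-{\bf q},-z)$. Let the integrand be $h/\theta({\bf q}\cdot\phi+z)$, where ${\bf q}\cdot\phi$ is $\phi_i$ or $-\phi_i$, and where $h$ has no pole along the hyperplane $H=\{{\bf q}\cdot\phi+z=0\}$. If all the singular points involved are projective, then
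\begin{align}
\JK=\JK_{\rm reversed}+\JK_H\big[\,h|_H\big].
\label{flip}
\end{align}
On $H$, the charges and $\eta$ are obtained by deleting their $i$-th components, which we denote by a bar. By (i) it suffices to check \eqref{flip} for simple fractions. There it states that $\bar\eta\in{\rm Cone}(\bar{\bf q}_2,\dots,\bar{\bf q}_N)$ if and only if $\eta$ lies in one of ${\rm Cone}({\bf q},{\bf q}_2,\dots,{\bf q}_N)$ and ${\rm Cone}(-{\bf q},{\bf q}_2,\dots,{\bf q}_N)$, and that it never lies in both. This is clear for generic $\eta$. Note that $\bar\eta$ again has the form chosen in section \ref{sec:setup}.

\medskip
To test projectivity, we use a $\mathbb{Q}$-linear map $\lambda:\mathbb{C}\to\mathbb{R}$ with
\begin{align}
\lambda(1)=\lambda(\tau)=0,\qquad\lambda(\e_1)=\lambda(\e_2)=1,\qquad\lambda(x_j)=\tfrac12\quad(j\ge2),
\end{align}
which exists for generic parameters. We call $\lambda(z)$ the weight of a denominator with data $({\bf q},z)$. At a point which is not projective, there is a relation $\sum_at_a{\bf q}_a=0$ with positive integers $t_a$ among some of the vanishing denominators. It implies $\sum_at_az_a\in\Lambda$, and so $\sum_at_a\lambda(z_a)=0$. Hence, if no weight is negative, such a relation can involve only denominators of weight zero. All denominators of $I_{N,D}$ have positive weight. We also note that $\theta_\omega(z)\ne0$ whenever $\lambda(z)\ne0$.

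\subsection{Extracting the singular factors}

With $y_r=x+r\e_1$, we define
\begin{align}
f_r(u)=\frac{g(u+y_r)\,g(u+\e_1-x)}{g(u+\e_1-y_r)},\qquad
f_{r,\omega}=\frac{g_\omega(y_r)\,g_\omega(\e_1-x)}{g_\omega(\e_1-y_r)} .
\end{align}
Then $f_0(u)=g(u+x)$, and \eqref{S} gives
\begin{align}
f_{r+1}(u)=f_r(u)\,S(u\pm y_r),\qquad f_{r+1,\omega}=f_{r,\omega}\,S(\omega\pm y_r).
\label{tele}
\end{align}
The denominators of $f_r(u)$ are
\begin{align}
\theta(u+y_r),\qquad\theta(u+\e_1-x),\qquad\theta(u+\e_1+\e_2-y_r),
\label{dens}
\end{align}
and the last two are absent for $r=0$.

Let $\langle f_r\rangle_+$ be the sum \eqref{def} with the defect factors replaced by $\prod_if_r(\pm\phi_i)\prod_{\omega\in D}f_{r,\omega}$, where each denominator in \eqref{dens} has the charge of $u$. Thus $\Psi=\langle f_0\rangle_+$. Let $\langle f_r\rangle_-$ be the same sum with all $2N$ denominators $\theta(y_r\pm\phi_i)$ reversed. Let $\langle f_r\rangle_0$ be the sum with only the $N$ denominators $\theta(y_r+\phi_i)$ reversed.

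For generic $x$ we may choose $\lambda(y_r)=0$. All denominators other than $\theta(y_r\pm\phi_i)$ then have positive weight, and $\theta(y_r+\phi_i)$ and $\theta(y_r-\phi_i)$ never vanish together. So all singular points, including those on the hyperplanes $H$, stay projective while we reverse these denominators one at a time.

At each step, the last term of \eqref{flip} fixes one pair of eigenvalues at $\pm y_r$. By \eqref{tele}, this turns $f_r$ into $f_{r+1}$ for the other eigenvalues. In particular their denominators $\theta(y_r\pm\phi_j)$ cancel, whether or not they have been reversed. The fixed pair contributes
\begin{align}
\frac{\theta(\e_1+\e_2)\,P(\pm y_r)}{\theta(\e_1)\theta(\e_2)\,\theta(\e_1\pm2y_r)\,\theta(\e_2\pm2y_r)}\cdot
\frac{g(2y_r)\,g((r+1)\e_1)}{g(\e_1)}\cdot
\frac{\theta(\e_2)\,g(\e_1-x-y_r)}{g(\e_1-2y_r)}=v_r ,
\end{align}
where the second factor is $f_r(y_r)$ and the third is the residue of $f_r(u)$ at $u=-y_r$. Since $2N/(2^NN!)=1/(2^{N-1}(N-1)!)$, we obtain
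\begin{align}
\langle f_r\rangle_+=\langle f_r\rangle_-+Q^2v_r\langle f_{r+1}\rangle_+,\qquad
\langle f_r\rangle_+=\langle f_r\rangle_0+\tfrac12Q^2v_r\langle f_{r+1}\rangle_+ .
\label{steps}
\end{align}
These are identities of meromorphic functions of $x$. Iterating the first, we have for every $R\ge0$
\begin{align}
\Psi=\sum_{r=0}^{R-1}Q^{2r}V_r\,\langle f_r\rangle_-+Q^{2R}V_R\,\langle f_R\rangle_+ .
\label{expand}
\end{align}

Now we fix an arbitrary point $x=x_*$ and evaluate all weights there. Let $R\ge0$ be the smallest integer with $\lambda(y_R)\ge0$. For $r<R$, all denominators of $\langle f_r\rangle_-$ have positive weight after the reversal, and the factors $f_{r,\omega}$ are finite. So $\langle f_r\rangle_-$ is regular at $x_*$ by (i). Moreover, for $r<R$ the only denominators of $v_r$ which can have weight zero are
\begin{align}
\theta(2y_r+\e_1),\qquad \theta(y_r+x_j)\quad(j\ge2).
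\label{cands}
\end{align}
Either of them can vanish only if $\lambda(y_r)=-\frac12$, which forces $r=R-1$. Hence only the last term of \eqref{expand} can be singular. There are two cases.

\subsection{The case $\lambda(y_R)>0$}

If $R\ge1$, then $\lambda(x_*)<0$ and $\lambda(y_R)<1$. So all the denominators \eqref{dens} of $f_R$ have positive weight, and this is also true for $R=0$. Thus $\langle f_R\rangle_+$ is regular, and a pole can arise only from \eqref{cands} with $r=R-1$. For generic parameters at most one of these factors vanishes, so the pole is simple.

\paragraph{Poles between two defects.}
Let $y_{R-1}+x_j=0$ and $n=R$. Then $\e_1-y_n=x_j$, and
\begin{align}
f_n(u)\,g(u+x_j)=g(u+\e_1-x_j)\,g(u+x_j+n\e_1),
\end{align}
with the same identity for the discrete eigenvalues. This is \eqref{res2}.

\paragraph{Poles at $x_{n,\omega}$ with even $n$.}
Let $2y_{R-1}+\e_1\in\Lambda$, so that $x_*=x_{n,\omega}$ with $n=2R$. Suppose we shift $x$, all the $\phi_i$ and all the elements of $D$ by $\omega$. By \eqref{ratio} and \eqref{Pshift}, this maps \eqref{def} to itself with $P_{\omega'}\to P_{\omega'+\omega}$ and $Q\to Qe^{-\pi\ii b_\omega\e_2}$. Here and below, it therefore suffices to derive \eqref{res1} for $\omega=0$.

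At $x=x_{n,0}$ we have $y_r=(r-\frac{n-1}{2})\e_1$, and \eqref{v} becomes
\begin{align}
v_r=\frac{P(\pm y_r)}{\theta\big((2r+1-n)\e_1\big)\,\theta\big((2r+2-n)\e_1\big)}\cdot
\frac{g\big((r+1)\e_1\big)\,g\big((n-r)\e_1\big)}{\theta\big(\e_2+(n-1-2r)\e_1\big)\,\theta\big(\e_2+(n-2r)\e_1\big)} .
\label{vspecial}
\end{align}
Take the product over $0\le r<R$. The second fractions give $1/[n]!$. In the first fractions, the vanishing denominator $\theta(2x+(n-1)\e_1)$ gives the residue $\frac12$, and the other denominators multiply to $(-1)^{n-1}[n-1]!$. Hence $\Res V_R=\rho_n^0$. Since $y_R=\e_1/2$, we also have $f_R(u)=g(u+\frac{n+1}{2}\e_1)$, so that $\langle f_R\rangle_+=\Psi(x_{n,0}+n\e_1)$. This is \eqref{res1} for even $n$.

\subsection{The case $\lambda(y_R)=0$}

Here all $\lambda(y_r)$ are integers, so $V_R$ is regular. By the second identity in \eqref{steps}, the last term of \eqref{expand} is
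\begin{align}
Q^{2R}V_R\Big(\langle f_R\rangle_0+\tfrac12Q^2v_R\,\langle f_{R+1}\rangle_+\Big).
\label{odd}
\end{align}
All denominators of $\langle f_{R+1}\rangle_+$ have positive weight. In $\langle f_R\rangle_0$, the $\phi$-dependent denominators of weight zero have the charges of $-\phi_1,\dots,-\phi_N$, which admit no positive relation. By (i), the only possible singularities come from $\theta_\omega(y_R)$ in $f_{R,\omega}$ and from $\theta(2y_R)$ in $v_R$. They give at most a simple pole, at $2y_R\in\Lambda$, that is, at $x_*=x_{n,\omega}$ with $n=2R+1$.

We again take $\omega=0$, so that $y_R=0$, and write $x'=x_{n,0}+n\e_1=(R+1)\e_1$. At $x_*$,
\begin{align}
f_R(u)\,S(u)=g(u+x'),\qquad f_{R+1}(u)=S(u)\,g(u+x'),
\label{oddf}
\end{align}
and the same identities hold for the discrete eigenvalues $\omega'\ne0$. In the product of \eqref{vspecial} over $0\le r<R$, the denominators of the first fractions now multiply to $[n-1]!$. The second fractions multiply to $\theta(\e_1)g(\e_1)/([n]!\,g(x'))$. Therefore
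\begin{align}
V_R\,w_0\Res_{x=x_*}f_{R,0}=V_R\,\frac{P(0)}{2\,\theta(\e_1)}\,\frac{g(x')}{g(\e_1)}=\rho_n^0 ,
\label{odd1}
\end{align}
and, from \eqref{v},
\begin{align}
\tfrac12V_R\Res_{x=x_*}v_R=V_R\,\frac{P(0)^2\,g(x')^2}{4\,\theta(\e_1)\theta(\e_2)\theta(\e_1+\e_2)}=\rho_n^0\;w_0\,g(x').
\label{odd2}
\end{align}

The first term of \eqref{odd} is singular only in the sectors with $0\in D$. The eigenvalue $0$ couples to each other eigenvalue $u$ through $S(u)$. By \eqref{oddf} and \eqref{odd1}, the residue is $Q^n\rho_n^0$ times the contribution of the sector $D\setminus\{0\}$ to $\Psi(x')$.

In the second term of \eqref{odd}, the sectors with $0\in D$ are regular, because $f_{R+1,0}\propto1/g(-y_R)$ vanishes at $x_*$. For $0\notin D$, the factors $S(u)$ in \eqref{oddf} and $w_0\,g(x')$ in \eqref{odd2} are precisely those of an additional discrete eigenvalue at $0$. The residue is thus $Q^n\rho_n^0$ times the contribution of the sector $D\cup\{0\}$ to $\Psi(x')$.

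The two terms together produce every sector of $\Psi(x')$ exactly once. This is \eqref{res1} for odd $n$. Since $x_*$ was arbitrary, there are no other poles.

\end{document}
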